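\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\newcommand{\No}{\mathrm{N}}
\newcommand{\So}{\mathrm{S}}
\newcommand{\Ea}{\mathrm{E}}
\newcommand{\We}{\mathrm{W}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Ri}{\mathrm{R}}
\newcommand{\slit}{\mathrm{slit}}
\newcommand{\Fsp}{\mathscr{F}}
\newcommand{\Hup}{\mathscr{H}^{\uparrow}}
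\newcommand{\Hdn}{\mathscr{H}^{\downarrow}}
\newcommand{\ef}{\mathfrak{f}}
\newcommand{\refl}{\mathsf{R}}
\newcommand{\Tm}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for the slit-strip fusion coefficients]
{Slit-strip Ising fusion coefficients: \\ A short proof of the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameen, Kyt\"ol\"a, and Park showed that the normalized fusion coefficients of the critical Ising model in the lattice slit-strip converge to explicit integrals of Pfaffians. We give a short, self-contained proof of their theorem. The key step is a lower bound, uniform in the lattice, on the angle between two spaces of discrete holomorphic functions: those that decay at the top, and those that decay in the two legs. It follows from one quadratic identity on a lattice face and the Cauchy--Schwarz inequality. Wick's formula then reduces the theorem to the convergence of explicit trigonometric functions. No regularity theory of discrete holomorphic functions and no compactness argument is needed.
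\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Fusion coefficients of the critical Ising model}

Consider the critical Ising model on a vertical strip of the square lattice, whose lower half is cut into two legs by a slit. The spins are required to be constant along the left side, along the right side, and along the slit. One transfer matrix describes the part above the tip of the slit, and another describes the part below it. The inner products between their eigenvectors are called fusion coefficients. They were introduced in~\cite{AKP}, where they are interpreted as renormalized correlations between observables at the three ends of the domain, as part of a program to obtain a vertex operator algebra from the lattice model.

The main theorem of~\cite{AKP} says that as the width tends to infinity, with the slit asymptotically in the middle, each fusion coefficient divided by the vacuum coefficient converges to an explicit integral of a Pfaffian. This article gives a simpler proof of that statement, which appears below as Theorem~\ref{thm:main}.

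\subsection{The role of a uniform estimate}

Functions on the cross-section through the tip form a Euclidean space. It has a subspace~$\Hup$ of functions whose discrete holomorphic extension decays at the top, and a subspace~$\Hdn$ of functions whose extension decays in both legs. By Wick's formula, the normalized fusion coefficients are Pfaffians of matrix elements of the projection onto~$\Hdn$ along~$\Hup$.

Each subspace is spanned by explicit trigonometric functions with evident limits. This alone does not make the projection converge, because the angle between the subspaces could tend to zero. We exclude that by proving
\begin{equation}\label{eq:intro}
\|f\| \le 7\,\|f+g\| \qquad \text{for all } f\in\Hup,\ g\in\Hdn ,
\end{equation}
for every width and every position of the slit. The reason is that the quadratic form $\re\sum f^2$ has opposite signs on the two subspaces. If $f+g$ is small, this form must be small on~$g$, which forces the extension of~$g$ to be small along the slit. A summation by parts then shows that $f$ and $g$ are nearly orthogonal, so both are small.

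\subsection{Related work and original contribution}

The only earlier proof of the theorem that we know is that of~\cite{AKP}. It uses operator valued discrete $1$-forms to derive a recursion for the fusion coefficients, and sketches a matching recursion in the continuum. The coefficients of the recursions converge by the main result of the companion article~\cite{AKPR}, which in turn rests on the regularity theory of s-holomorphic functions~\cite{Smi,ChSm}. Here we take only definitions from~\cite{AKP,AKPR}, and replace that convergence theory by~\eqref{eq:intro}.

Most of the ingredients are known, and we include their short proofs. The fermionic treatment of the transfer matrix goes back to~\cite{Kau,SML}; see~\cite{AbMa,Pal} for the present boundary conditions. Its relation to s-holomorphic propagation is from~\cite{HKZ}, and the eigenfunctions of Lemma~\ref{lem:modes} were computed in~\cite{AKPR}. Lemma~\ref{lem:square} is a form of Smirnov's observation about the integral of the square~\cite{Smi}, which was used to bound boundary values in~\cite{Hon,HoSm}. Lemma~\ref{lem:columns}(b) adapts the classical reflection proof of the Fej\'er--Riesz inequality~\cite[Theorem~3.13]{Dur}. The sliding of continuum contours is as in~\cite{AKP}, and the last step follows the principle that stability and consistency imply convergence~\cite{LaRi}.

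The results closest to~\eqref{eq:intro} are invertibility statements on a fixed lattice, for the gluing operator of~\cite{HKZ} and for the linear system of~\cite{AKPR}. Related Hardy spaces in the continuum are studied in~\cite{HoPh}. The contribution of this article is the uniform bound~\eqref{eq:intro}, its elementary proof, and the resulting route to the theorem.

\subsection{Organization of this work}

Section~\ref{sec:strip} treats discrete holomorphic functions in a strip, and Section~\ref{sec:estimate} proves~\eqref{eq:intro}. Section~\ref{sec:ising} defines the fusion coefficients and writes them as Pfaffians. Section~\ref{sec:limit} defines their continuum counterparts and proves the theorem.

\section{Discrete holomorphic functions in the lattice strip}\label{sec:strip}

Throughout, we use the constants
\[
\lambda=e^{\ii\pi/4},\qquad \beta=\half\log(1+\sqrt2),\qquad
t=\sqrt2-1=\tanh\beta=e^{-2\beta}=\tan\tfrac{\pi}{8}.
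\]
The real components $p,q$ of a complex quantity $F$ are defined by $F=\bar\lambda p+\lambda q$.

\subsection{S-holomorphicity and Riemann boundary values}

Edges of $\Z^2$ are identified with their midpoints in~$\C$. A function $F$ on edges is \term{s-holomorphic} on a face with center~$c$ if, for each corner~$v$ of the face, the quantity $F+\frac{\ii|v-c|}{v-c}\,\overline F$ takes the same value on the two sides that meet at~$v$. Label the sides of the face by $\No,\So,\Ea,\We$. In components, the four conditions read
\begin{equation}\label{eq:corners}
\begin{aligned}
p_\So-tq_\So&=p_\We-tq_\We, &\qquad p_\No+tq_\No&=p_\We+tq_\We,\\
q_\So-tp_\So&=q_\Ea-tp_\Ea, & q_\No+tp_\No&=q_\Ea+tp_\Ea .
\end{aligned}
\end{equation}
Solving for the values on $\No$ and $\So$, and using $1-t^2=2t$, gives the equivalent system
\begin{equation}\label{eq:real}
\begin{aligned}
p_\No-p_\So&=q_\We-q_\Ea, &\qquad p_\No+p_\So&=t^{-1}p_\We-t\,p_\Ea,\\
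q_\No-q_\So&=p_\Ea-p_\We, & q_\No+q_\So&=t^{-1}q_\Ea-t\,q_\We .
\end{aligned}
\end{equation}
Since $t^{-1}=\sqrt2+1$, its complex form is
\begin{equation}\label{eq:complex}
F_\No-F_\So=\ii\,(F_\Ea-F_\We),\qquad
F_\No+F_\So=F_\Ea+F_\We+\ii\sqrt2\;\overline{(F_\Ea-F_\We)} .
\end{equation}
These equations are real-linear, and they are preserved by the reflection $F(z)\mapsto\overline{F(2x-\bar z)}$ in a vertical lattice line $\re z=x$.

For a lattice rectangle, $\oint F\,\ud z$ denotes the sum over the counterclockwise boundary edges of the value of~$F$ times the increment of~$z$.

\begin{lem}\label{lem:square}
If $F$ and $G$ are s-holomorphic on all faces of a rectangle, then
\[
\oint F^2\,\ud z\in[0,\infty)\qquad\text{and}\qquad \im\oint FG\,\ud z=0 .
\]
\end{lem}
\begin{proof}
Multiplying the two equations~\eqref{eq:complex} gives
\[
F_\So^2+\ii F_\Ea^2-F_\No^2-\ii F_\We^2=\sqrt2\,|F_\Ea-F_\We|^2 .
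\]
Summing over the faces proves the first claim. The second follows by applying the first to $F+G$ and $F-G$.
\end{proof}

A function in a vertical strip or half-strip has \term{Riemann boundary values} if it takes values in $\bar\lambda\R$ on the left side and in $\lambda\R$ on the right side. For two such functions, $FG\,\ud z$ is real along both sides.

\subsection{Propagation and its eigenfunctions}

Fix integers $a<b$ and let $\ell=b-a$. The horizontal edges at height zero in the strip $a\le\re z\le b$ form the set $I^*=\{a+\half,\dots,b-\half\}$. We regard $\Fsp=\C^{I^*}$ as a real vector space of dimension $2\ell$, and set
\begin{equation}\label{eq:forms}
\ip fg=\re\sum f\bar g,\qquad \refl f=-\ii\bar f,\qquad
B(f,g)=\ip{\refl f}{g}=-\im\sum fg .
\end{equation}
The reflection $\refl$ changes the sign of the component~$q$.

Write $f\in\Fsp$ as the vector $\big(p(a+\half),q(a+\half),\dots,p(b-\half),q(b-\half)\big)\in\R^{2\ell}$. Let $J$ be the matrix that swaps the entries in positions $(1,2),(3,4),\dots$ Let $K$ swap those in positions $(2,3),(4,5),\dots$ and replace the first and last entries by zero.

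Consider a row of faces, with values $f$ on its bottom edges and $f'$ on its top edges. Values on its vertical edges that satisfy the Riemann boundary condition are encoded by the vector $\mathbf w\in\R^{2\ell}$ that lists $(p_\We,q_\Ea)$ for each face. Then $K\mathbf w$ lists $(q_\We,p_\Ea)$, so~\eqref{eq:corners} says that
\[
(1-tJ)f=(1-tK)\mathbf w,\qquad (1+tJ)f'=(1+tK)\mathbf w .
\]
We have $e^{\pm\beta J}=(1\pm tJ)\cosh\beta$. Since the eigenvalues of $K$ lie in $\{0,\pm1\}$, we also have $(1+tK)(1-tK)^{-1}=e^{2\beta K}$. Thus every $f\in\Fsp$ has a unique s-holomorphic \term{extension} to the strip with Riemann boundary values, and consecutive rows are related by the symmetric matrix
\begin{equation}\label{eq:P}
P=e^{-\beta J}e^{2\beta K}e^{-\beta J}.
\end{equation}

For $k\in\{\half,\frac32,\dots,\ell-\half\}$, define $\omega\in(0,\pi)$ and $\delta\in(0,\frac\pi2)$ by
\[
\tan\delta=\sqrt2\,\tan\tfrac\omega2,\qquad \ell\omega+\delta=\pi k .
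\]
The solution exists, is unique, and increases with~$k$, because $\ell\omega+\delta$ is an increasing function of~$\omega$ with range $(0,\pi\ell+\frac\pi2)$. Let $r=(1+\sin^2\frac\omega2)^{1/2}$. The \term{lattice modes} are
\begin{equation}\label{eq:modes}
\ef_{\pm k}(a+\xi)=c_k\,\bar\lambda\,\big(\cos(\omega\xi)\mp\ii\sin(\omega\xi+\delta)\big),
\qquad \xi=\half,\dots,\ell-\half,
\end{equation}
where $c_k>0$ makes the norm equal to one. Note that $\refl\ef_k=\ef_{-k}$.

\begin{lem}\label{lem:modes}
The lattice modes form an orthonormal basis of~$\Fsp$, and $P\ef_{\pm k}=\Lambda_k^{\pm1}\ef_{\pm k}$ with $\Lambda_k=(r+\sin\frac\omega2)^2>1$. Their extensions take values in $\bar\lambda\R_+$ on the left side. For fixed~$k$, as $\ell\to\infty$,
\begin{equation}\label{eq:modelimit}
\max_\xi\,\big|\sqrt\ell\;\ef_{\pm k}(a+\xi)-\bar\lambda\,e^{\mp\ii\pi k\xi/\ell}\big|\longrightarrow0 .
\end{equation}
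\end{lem}
\begin{proof}
On the vertical edge $a+m+\frac\ii2$, put $p=\cos(\omega m+\delta)$ and $q=\mp\sin(\omega m)$. Then $q=0$ and $p>0$ for $m=0$, and $p=0$ for $m=\ell$. Substitute into~\eqref{eq:real} and use $t^{-1}e^{\ii\omega/2}-t\,e^{-\ii\omega/2}=2re^{\ii\delta}$. The bottom and top values of the row come out as
\[
(r\mp\sin\tfrac\omega2)\,\ef_{\pm k}/c_k\qquad\text{and}\qquad(r\pm\sin\tfrac\omega2)\,\ef_{\pm k}/c_k .
\]
Their ratio is $\Lambda_k^{\pm1}$, since $r^2-\sin^2\frac\omega2=1$. These $2\ell$ eigenvalues of the symmetric matrix~$P$ are distinct, so the modes form an orthonormal basis. For fixed $k$ we have $\omega\to0$, hence $\delta\to0$ and $\ell\omega\to\pi k$. It follows that $c_k\sqrt\ell\to1$, and that~\eqref{eq:modelimit} holds.
\end{proof}

The eigenvalue, the norm, and the sign on the left side determine each mode. These are therefore the functions denoted by $\ef_{\pm k}$ in~\cite{AKP}.

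\section{Decaying functions in the lattice slit-strip}\label{sec:estimate}

From now on $a<0<b$. Section~\ref{sec:strip} also applies to the two narrower strips over $[a,0]$ and $[0,b]$. Denote their modes by $\ef_{\Le;\pm k}$ and $\ef_{\Ri;\pm k}$, and extend them by zero to elements of~$\Fsp$. Define
\[
\Hup=\spn_\R\{\ef_{-k}\mid k>0\},\qquad
\Hdn=\spn_\R\big(\{\ef_{\Le;k}\mid k>0\}\cup\{\ef_{\Ri;k}\mid k>0\}\big).
\]
Both subspaces have dimension~$\ell$.

\subsection{Bounds along vertical lines}

The extension $F$ of $f\in\Hup$ decays exponentially upwards, so Lemma~\ref{lem:square} can be applied to it in rectangles of infinite height. For integers $a\le x\le b$, let
\[
M(x)=\sum_{y=\frac12,\frac32,\dots}|F(x+\ii y)|^2 .
\]

\begin{lem}\label{lem:columns}
For $f\in\Hup$ we have
\[
\text{\rm(a)}\quad M(a)+M(b)\le\re\sum f^2,\qquad\qquad
\text{\rm(b)}\quad \max_x M(x)\le2\|f\|^2 .
\]
\end{lem}
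\begin{proof}
Along both sides of the upper half-strip, the boundary condition gives $F^2\,\ud z=-|F|^2$. Hence $\oint F^2\,\ud z=\sum f^2-M(a)-M(b)$, and (a) follows from Lemma~\ref{lem:square}.

For (b), let $x$ maximize~$M$. By (a) we may assume $a<x<b$. Let $x_0\in\{a,b\}$ be an endpoint nearest to~$x$. The reflected function $G(z)=\overline{F(2x-\bar z)}$ is defined and s-holomorphic in the upper half-strip between $x$ and~$x_0$, so $\im\oint FG\,\ud z=0$ there. The side above $x$ contributes $\pm M(x)$. Estimating the bottom and the other side by $|FG|\le\half|F|^2+\half|G|^2$, we get
\[
M(x)\le\half\|f\|^2+\half M(x_0)+\half M(2x-x_0).
\]
Here $M(x_0)\le\|f\|^2$ by (a), and $M(2x-x_0)\le M(x)$ by maximality. This proves~(b).
\end{proof}

\subsection{The uniform estimate}

\begin{prop}\label{prop:angle}
For all $f\in\Hup$ and $g\in\Hdn$ we have $\|f\|\le7\|f+g\|$. Consequently $\Fsp=\Hup\oplus\Hdn$, and the projection $\Pi$ onto $\Hdn$ along $\Hup$ satisfies $\|\Pi\|\le8$.
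\end{prop}
\begin{proof}
Let $h=f+g$, and let $F$ be the extension of~$f$. The function $\refl g$ is a combination of the modes $\ef_{\Le;-k}$ and $\ef_{\Ri;-k}$ with $k>0$. Its two halves therefore have extensions $G_\Le$ and $G_\Ri$ that decay upwards in the two narrower strips. Put
\[
Q=\sum_{y=\frac12,\frac32,\dots}\big(|G_\Le(\ii y)|^2+|G_\Ri(\ii y)|^2\big).
\]
Lemma~\ref{lem:columns}(a) in the narrower strips gives $Q\le\re\sum(\refl g)^2=-\re\sum g^2$. In the full strip it gives $\re\sum f^2\ge0$. Therefore
\begin{equation}\label{eq:Q}
Q\le\re\sum(f^2-g^2)=\re\sum h\,(2f-h)\le2\|h\|\,\|f\|+\|h\|^2 .
\end{equation}

Next add the identities $\im\oint FG_\Le\,\ud z=0$ and $\im\oint FG_\Ri\,\ud z=0$, taken around the upper half-strips over $[a,0]$ and $[0,b]$. The two outer sides contribute nothing, and the two bottoms contribute $\im\sum f\,\refl g=-\ip fg$. Hence
\[
\ip fg=\re\sum_{y=\frac12,\frac32,\dots}F(\ii y)\,\big(G_\Le(\ii y)-G_\Ri(\ii y)\big).
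\]
The values $G_\Le(\ii y)\in\lambda\R$ and $G_\Ri(\ii y)\in\bar\lambda\R$ are perpendicular, so Cauchy--Schwarz and Lemma~\ref{lem:columns}(b) give $|\ip fg|\le\sqrt{M(0)\,Q}\le\|f\|\sqrt{2Q}$. Combining this with $\|f\|^2=\ip fh-\ip fg$ and~\eqref{eq:Q}, we obtain
\[
\|f\|\le\|h\|+\sqrt{4\|h\|\,\|f\|+2\|h\|^2}.
\]
If $\|h\|<\frac17\|f\|$, the right side is less than $\frac{1+\sqrt{30}}7\|f\|<\|f\|$, a contradiction. This proves the inequality. It implies $\Hup\cap\Hdn=\{0\}$, so the sum is all of~$\Fsp$ by dimension. Finally $\|\Pi h\|=\|h-f\|\le8\|h\|$.
\end{proof}

\section{Transfer matrices and fusion coefficients}\label{sec:ising}

\subsection{The two transfer matrices}

The state space $V$ is the complex vector space with orthonormal basis $(u_\rho)$ indexed by the spin rows $\rho\in\{\pm1\}^{\{a,\dots,b\}}$ with $\rho_b=+1$. Let $\sigma_x$ multiply $u_\rho$ by $\rho_x$, and for $x<b$ let $X_x$ flip the spin at~$x$.

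A set $Z$ of frozen sites defines the transfer matrix $\Tm_{\rm hor}^{1/2}\,\Tm_{\rm ver}\,\Tm_{\rm hor}^{1/2}$. Here
\[
\Tm_{\rm hor}^{1/2}=\exp\Big(\frac\beta2\sum_{x=a}^{b-1}\sigma_x\sigma_{x+1}\Big),
\]
and the $(\tau,\rho)$ entry of $\Tm_{\rm ver}$ is $\exp(\beta\sum_x\rho_x\tau_x)$ if $\rho$ and $\tau$ agree on~$Z$, and zero otherwise. We write $\Tm$ for the transfer matrix with $Z=\{a,b\}$, and $\Tm_\slit$ for the one with $Z=\{a,0,b\}$. Since $e^{-2\beta}=\tanh\beta$, the matrix $e^\beta+e^{-\beta}X_x$ is a positive multiple of $e^{\beta X_x}$. Thus $\Tm_{\rm ver}$ is a positive multiple of $\exp(\beta\sum_{x\notin Z}X_x)$, and both transfer matrices are positive definite.

Each choice of the frozen spins defines an invariant sector of~$V$, on which the transfer matrix has positive entries. Let $v$ and $v_\slit$ be the positive unit Perron--Frobenius eigenvectors of $\Tm$ and $\Tm_\slit$ in the sectors where all frozen spins are~$+1$. Clearly $v^\dagger v_\slit>0$.

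\subsection{Fermion operators}

For $x'\in I^*$, let $\chi^\pm_{x'}=\big(\prod_{x<x'}X_x\big)\,\sigma_{x'\pm1/2}$. The fermions of~\cite{AKP} are $\psi_{x'}=(-\chi^-_{x'}+\ii\chi^+_{x'})/\sqrt2$ and $\psi^*_{x'}=(-\ii\chi^-_{x'}+\chi^+_{x'})/\sqrt2$. The operator associated there to $f=\bar\lambda p+\lambda q\in\Fsp$ is
\[
\phi(f)=\frac{\ii\lambda}2\sum_{x'}\big(f(x')\psi_{x'}-\overline{f(x')}\,\psi^*_{x'}\big)
=\frac{-\ii}{\sqrt2}\sum_{x'}\big(p(x')\chi^-_{x'}+q(x')\chi^+_{x'}\big).
\]

\begin{lem}\label{lem:fermions}
The operators $\phi(f)$ have the following properties.
\begin{itemize}
\item[(a)] $\phi(f)\phi(g)+\phi(g)\phi(f)=B(f,g)\,\mathrm{id}$ and $\phi(f)^\dagger=\phi(\refl f)$.
\item[(b)] $\Tm\phi(f)\Tm^{-1}=\phi(Pf)$ and $\Tm_\slit\phi(f)\Tm_\slit^{-1}=\phi(P_\slit f)$, where $P_\slit$ is the direct sum of the matrices~\eqref{eq:P} of the two narrower strips.
\item[(c)] $v^\dagger\phi(f)=0$ for $f\in\Hup$, and $\phi(g)v_\slit=0$ for $g\in\Hdn$.
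\end{itemize}
\end{lem}
\begin{proof}
(a) The operators $\chi^\pm_{x'}$ anticommute pairwise, and they satisfy $(\chi^\pm_{x'})^2=\pm\mathrm{id}$ and $(\chi^\pm_{x'})^\dagger=\pm\chi^\pm_{x'}$. The claims follow by expanding.

(b) If an involution $Y$ anticommutes with~$\chi$, then $e^{\theta Y}\chi e^{-\theta Y}=\cosh(2\theta)\chi+\sinh(2\theta)Y\chi$. Among the $\chi$'s, the involution $Y=\sigma_{x'-1/2}\sigma_{x'+1/2}$ anticommutes with the pair $\chi^\pm_{x'}$ and commutes with the rest, and $Y\chi^\pm_{x'}=-\chi^\mp_{x'}$. So conjugation by $\Tm_{\rm hor}^{1/2}$ acts on $f$ as $e^{-\beta J}$. Likewise $X_x$ anticommutes with the pair $\chi^+_{x-1/2},\chi^-_{x+1/2}$ and commutes with the rest, and left multiplication by $X_x$ swaps this pair. So conjugation by $\Tm_{\rm ver}$ acts as $e^{2\beta K}$. In the slit case the swap at $x=0$ is omitted, which splits $K$ into the matrices of the two narrower strips.

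(c) The trace of the $n$th power of either transfer matrix in a sector is an Ising partition function on a cylinder with frozen columns. Expand each edge weight as $\cosh\beta+\sigma\sigma'\sinh\beta$ and sum over the free spins. The result is a polynomial in the frozen spins with nonnegative coefficients, so it is largest in the all-plus sector. Taking $n$th roots and letting $n\to\infty$ shows that the eigenvalues of $v$ and $v_\slit$ are maximal on all of~$V$.

For $k>0$, part (b) shows that $\phi(\ef_k)$ multiplies eigenvalues of $\Tm$ by $\Lambda_k>1$. Hence $\phi(\ef_k)v=0$, and taking adjoints gives $v^\dagger\phi(\ef_{-k})=0$. In the same way, $\phi(\ef_{\Le;k})$ and $\phi(\ef_{\Ri;k})$ annihilate $v_\slit$.
\end{proof}

\subsection{Fusion coefficients}

Let $\alpha,\alpha_\Ri,\alpha_\Le$ be finite sets of positive half-integers, whose elements are less than $\ell$, $b$, and $-a$, respectively. Form a list $h_1,\dots,h_N$ that begins with the modes $\ef_k$, $k\in\alpha$, and continues with the leg modes $\ef_{\Le;-k}$, $k\in\alpha_\Le$, and $\ef_{\Ri;-k}$, $k\in\alpha_\Ri$. Within each of these two groups, fix any order. The \term{fusion coefficient} is
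\begin{equation}\label{eq:fusion}
\Phi^{(\ell)}_{\alpha;\alpha_\Ri,\alpha_\Le}=v^\dagger\,\phi(h_1)\cdots\phi(h_N)\,v_\slit .
\end{equation}
By Lemma~\ref{lem:fermions}, this is the inner product of an eigenvector of~$\Tm$ with an eigenvector of~$\Tm_\slit$. The vacuum coefficient is $\Phi^{(\ell)}_{\emptyset;\emptyset,\emptyset}=v^\dagger v_\slit>0$.

We write $\Pf[A_{ij}]$ for the Pfaffian of the skew-symmetric $N\times N$ matrix with entries $A_{ij}$ for $i<j$. It equals $1$ for $N=0$ and $0$ for odd~$N$.

\begin{lem}[Wick's formula]\label{lem:wick}
For any $h_1,\dots,h_N\in\Fsp$,
\[
v^\dagger\,\phi(h_1)\cdots\phi(h_N)\,v_\slit=\Pf\big[B(\Pi h_i,h_j)\big]\;v^\dagger v_\slit .
\]
\end{lem}
\begin{proof}
Since $h_1-\Pi h_1\in\Hup$, Lemma~\ref{lem:fermions}(c) allows us to replace $h_1$ by $\Pi h_1$. Anticommute $\phi(\Pi h_1)$ to the right until it annihilates $v_\slit$. This gives the sum over $j\ge2$ of $(-1)^jB(\Pi h_1,h_j)$ times the same expression with $h_1$ and $h_j$ omitted. That is the expansion of the Pfaffian along its first row, and induction concludes.
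\end{proof}

\section{Continuum fusion coefficients and the scaling limit}\label{sec:limit}

\subsection{Modes and kernels in the continuum}

The continuum slit-strip is $\mathbb S_\slit=\{|\re z|<\half\}\setminus\{\ii y\mid y\le0\}$. The real axis divides it into three half-strips: the top, the left leg, and the right leg. In a half-strip with base $(c,c+d)$, the \term{continuum modes} are
\[
E_k(z)=\bar\lambda\,d^{-1/2}\,e^{-\ii\pi k(z-c)/d},\qquad k\in\Z+\half .
\]
They have Riemann boundary values. We call a mode growing or decaying according to its behavior at the infinite end of its own half-strip. The growing modes are thus those with $k>0$ at the top and $k<0$ in the legs.

Let $e_k$ be the restriction of $E_k$ to the base, extended by zero to~$\R$. We use~\eqref{eq:forms} on $L^2(\R,\C)$, with integrals in place of sums. For each half-strip the $e_k$ form a real orthonormal basis of the $L^2$ functions on its base, since the half-integer cosines and the half-integer sines are each an orthogonal basis on an interval. Moreover $B(e_k,e_{k'})=\delta_{k,-k'}$. Let $\Hup_\infty$ be the closed real span of the decaying $e_k$ of the top, and $\Hdn_\infty$ that of the decaying $e_k$ of both legs.

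The function $\varphi(z)=\half\sqrt{1-e^{-2\pi\ii z}}$ maps $\mathbb S_\slit$ conformally onto the upper half-plane. It sends the top end to $\infty$, the ends of the legs to $\mp\half$, and the tip to~$0$. Let $s$ be a branch of $\sqrt{\varphi'}$. We need the following facts.
\begin{itemize}
\item[(i)] By orientation, $\varphi'\in\ii\R_+$ on the left side of each half-strip and $\varphi'\in-\ii\R_+$ on its right side. So $\ii s$ has Riemann boundary values, and $Es$ is real on the sides for every mode~$E$.
\item[(ii)] Since $s^2=\pi\ii(1-4\varphi^2)/(4\varphi)$, we have $s(z)=O(|z|^{-1/4})$ at the tip, and $s/(1+|\varphi|)\to0$ at all three ends.
\end{itemize}

For two modes $E,E'$, the sum of the four two-point kernels of~\cite{AKP} is
\[
\mathbf k_{E,E'}(z,w)=2\re\bigg[\bigg(\frac{E(z)s(z)}{\varphi(z)-\varphi(w)}
+\frac{\overline{E(z)s(z)}}{\overline{\varphi(z)}-\varphi(w)}\bigg)E'(w)s(w)\bigg].
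\]
By a \term{crosscut} of a half-strip we mean a horizontal segment across it at nonzero height, oriented from left to right.

Let $E^1,\dots,E^N$ be the growing modes with the same half-strips and indices as the lattice modes $h_1,\dots,h_N$ in~\eqref{eq:fusion}. Choose distinct crosscuts $\gamma_1,\dots,\gamma_N$ of the respective half-strips. The \term{continuum fusion coefficient} is
\begin{equation}\label{eq:cfusion}
\Phi_{\alpha;\alpha_\Ri,\alpha_\Le}=\Big(\frac{-\ii}{2\sqrt\pi}\Big)^N
\int_{\gamma_1}\!\cdots\!\int_{\gamma_N}\Pf\big[\mathbf k_{E^i,E^j}(z_i,z_j)\big]\,\ud z_N\cdots\ud z_1 .
\end{equation}
Each term of the Pfaffian is a product of bounded functions of disjoint pairs of variables. Therefore
\begin{equation}\label{eq:cpf}
\Phi_{\alpha;\alpha_\Ri,\alpha_\Le}
=\Pf\Big[-\frac1{4\pi}\int_{\gamma_i}\!\int_{\gamma_j}\mathbf k_{E^i,E^j}(z,w)\,\ud w\,\ud z\Big].
\end{equation}
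The proof below shows in particular that the choice of crosscuts does not matter.

\begin{rmk}
Reordering the modes within either group multiplies both~\eqref{eq:fusion} and~\eqref{eq:cfusion} by the sign of the permutation, so the same order has to be used in both. The displayed formulas of~\cite{AKP} do not all list the leg modes in the same order, and in places they interchange the labels $\Le$ and~$\Ri$. We read the theorem there with one consistent convention, and prove it for every choice of order.
\end{rmk}

\subsection{Decomposition of a growing mode}

Let $U,U'$ be holomorphic in a half-strip and continuous up to its boundary except at the tip, where $UU'=O(|z|^{-1/4})$. Suppose that both have Riemann boundary values. Then
\begin{equation}\label{eq:slide}
-\im\int_\gamma UU'\,\ud z=B\big(U|_{\rm base},U'|_{\rm base}\big)\qquad\text{for every crosscut }\gamma .
\end{equation}
Indeed, the left side is independent of $\gamma$ by Cauchy's theorem, as $UU'\,\ud z$ is real along the sides. We can then let $\gamma$ approach the base, by dominated convergence.

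\begin{lem}\label{lem:decomposition}
Let $E$ be a growing mode with restriction~$e$. There is a function $\hat e\in\Hdn_\infty$ with $e-\hat e\in\Hup_\infty$ and the following property. Let $E'$ be a growing mode with restriction~$e'$, and assume that $E'$ belongs to a leg if $E$ does. Then for distinct crosscuts $\gamma,\gamma'$ of the respective half-strips,
\[
B(\hat e,e')=-\frac1{4\pi}\int_\gamma\int_{\gamma'}\mathbf k_{E,E'}(z,w)\,\ud w\,\ud z .
\]
\end{lem}
\begin{proof}
Let $D$ be the half-strip of~$E$. For a crosscut $\gamma$ of $D$ and $w\notin\gamma$, define
\[
C_\gamma(w)=\frac{\ii\,s(w)}{2\pi}\int_\gamma\bigg(\frac{E(z)s(z)\,\ud z}{\varphi(z)-\varphi(w)}
+\frac{\overline{E(z)s(z)}\,\ud\bar z}{\overline{\varphi(z)}-\varphi(w)}\bigg).
\]
This function is holomorphic off~$\gamma$, and continuous up to the boundary away from $\gamma$ and the tip. The integral is real when $\varphi(w)$ is real, so $C_\gamma$ has Riemann boundary values by~(i). By (ii), it is $O(|w|^{-1/4})$ at the tip and tends to zero at all three ends.

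By (i), the $1$-form under the integral vanishes along the sides of~$D$. Its second term is antiholomorphic in~$z$, and its first term is holomorphic except for a pole at $z=w$ with residue $E(w)/s(w)$. So if $\gamma^+$ lies above $\gamma^-$, the residue theorem shows that $C_{\gamma^+}-C_{\gamma^-}$ equals $E$ in the rectangle between them and vanishes outside it. Put $\epsilon=1$ if $D$ is the top and $\epsilon=-1$ if $D$ is a leg. Then
\[
G=\begin{cases}C_\gamma+\epsilon E&\text{between $\gamma$ and the infinite end of $D$,}\\
C_\gamma&\text{elsewhere}\end{cases}
\]
does not depend on~$\gamma$. It therefore defines a holomorphic function on all of $\mathbb S_\slit$ with Riemann boundary values. Its restriction $g$ to the real axis is in~$L^2$.

Let $U=G-\epsilon E$ in~$D$, and $U=G$ in the other two half-strips. In each half-strip, $U$ tends to zero at infinity. Apply~\eqref{eq:slide} with $U'$ a decaying mode and move the crosscut to infinity. Since $B(\,\cdot\,,e_k)=\ip{\,\cdot\,}{e_{-k}}$, we find that $U|_{\rm base}$ is orthogonal to all growing modes of that half-strip. It thus lies in the closed span of the decaying ones. If $D$ is the top, this says that $g-e\in\Hup_\infty$ and $g\in\Hdn_\infty$, and we set $\hat e=g$. If $D$ is a leg, it says that $g\in\Hup_\infty$ and $g+e\in\Hdn_\infty$, and we set $\hat e=g+e$.

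The form $B$ vanishes on two growing modes of the same half-strip, and also on two modes of different legs. Hence $B(\hat e,e')=B(g,e')$ under our assumption. On $\gamma'$, the difference $G-C_\gamma$ is either $0$ or $\epsilon E$, and the latter can occur only if $E'$ belongs to~$D$, in which case $B(e,e')=0$. So~\eqref{eq:slide} gives
\[
B(g,e')=-\im\int_{\gamma'}GE'\,\ud w=-\im\int_{\gamma'}C_\gamma E'\,\ud w .
\]
Finally, $\im\big(C_\gamma(w)E'(w)\big)=\frac1{4\pi}\int_\gamma\mathbf k_{E,E'}(z,w)\,\ud z$ by the definitions.
\end{proof}

\subsection{Convergence of the fusion coefficients}

\begin{thm}[Ameen, Kyt\"ol\"a, and Park]\label{thm:main}
Let $a_n<0<b_n$ be integers such that $\ell_n=b_n-a_n\to\infty$, $a_n/\ell_n\to-\half$, and $b_n/\ell_n\to\half$. For any finite sets $\alpha,\alpha_\Ri,\alpha_\Le$ of positive half-integers, the fusion coefficient~\eqref{eq:fusion} with $a=a_n$ and $b=b_n$ is defined for all large~$n$, and
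\[
\lim_{n\to\infty}\frac{\Phi^{(\ell_n)}_{\alpha;\alpha_\Ri,\alpha_\Le}}{\Phi^{(\ell_n)}_{\emptyset;\emptyset,\emptyset}}
=\Phi_{\alpha;\alpha_\Ri,\alpha_\Le}.
\]
\end{thm}
\begin{proof}
The three widths $\ell_n$, $-a_n$, and $b_n$ tend to infinity, so the required modes exist for large~$n$. We add an index $n$ to the lattice objects. Identify $f\in\Fsp_n$ with the step function on $\R$ that equals $\sqrt{\ell_n}\,f(x')$ on the interval of length $1/\ell_n$ centered at $x'/\ell_n$, and vanishes outside these intervals. This identification preserves the inner product and the form~$B$.

By~\eqref{eq:modelimit}, each fixed lattice mode of each of the three strips converges to the corresponding $e_k$ boundedly and almost everywhere. The supports are bounded, so it converges in~$L^2$. Approximating by finite linear combinations, we see that every element of $\Hup_\infty$ is an $L^2$ limit of elements of~$\Hup_n$, and likewise for $\Hdn_\infty$ and~$\Hdn_n$.

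Let $e^j$ be the restriction of $E^j$, so that $h_{j,n}\to e^j$, and let $\hat e^j$ be given by Lemma~\ref{lem:decomposition}. Choose $f_n\in\Hup_n$ and $g_n\in\Hdn_n$ with $f_n\to e^j-\hat e^j$ and $g_n\to\hat e^j$. By Proposition~\ref{prop:angle},
\[
\|\Pi_nh_{j,n}-g_n\|=\|\Pi_n(h_{j,n}-f_n-g_n)\|\le8\,\|h_{j,n}-f_n-g_n\|\longrightarrow0 .
\]
Thus $\Pi_nh_{j,n}\to\hat e^j$. By Lemma~\ref{lem:wick}, the ratio in the theorem converges to $\Pf[B(\hat e^i,e^j)]$. The top modes come first in the list, so Lemma~\ref{lem:decomposition} applies to every pair $i<j$. It identifies this Pfaffian with~\eqref{eq:cpf}.
\end{proof}

\section{Conclusions and outlook}

The passage to the limit used two facts: the lattice modes converge, and the projections $\Pi_n$ are uniformly bounded. In particular, the behavior of lattice functions near the tip of the slit needed no separate treatment. The discrete pole functions of~\cite{AKPR}, restricted to the cross-section, are $\Pi\ef_k$, $(1-\Pi)\ef_{\Le;-k}$, and $(1-\Pi)\ef_{\Ri;-k}$. The proof above therefore also gives their convergence in~$L^2$.

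Proposition~\ref{prop:angle} holds for every position of the slit, and the central position matters only for the explicit continuum formulas. The argument does rely on the domain being made of half-strips, so it does not replace the regularity theory of s-holomorphic functions in general domains.

\end{document}
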